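# Exotic Calabi–Yau metrics and Atiyah's flop via the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of two theorems of Langlais and Majewski. Each Kähler class on a small resolution of the three-dimensional conifold contains a complete Calabi–Yau metric with tangent cone $\mathbb C\times(\mathbb C^2/\mathbb Z_2)$ at infinity, and these metrics tend to a conically singular metric as the class shrinks to zero. We obtain the metrics from Dirichlet problems, using two explicit barriers which stay bounded near the exceptional curve throughout the degeneration. The conical behaviour comes from a maximum principle for the angular derivative of the potential. The proof needs no gluing, weighted analysis or structure theory of singular Kähler–Einstein metrics.

## 1 Introduction

On a compact Kähler manifold with trivial canonical bundle, Yau's theorem [20] provides exactly one Ricci-flat metric in each Kähler class. On an open manifold the class does not determine the metric, even among complete metrics of maximal volume growth. Li [11], Conlon–Rochon [4] and Székelyhidi [17] discovered that $\mathbb C^3$ already carries a non-flat example, whose tangent cone at infinity is the singular cone $\mathbb C\times(\mathbb C^2/\mathbb Z_2)$.

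Langlais and Majewski [10] recently found metrics with the same tangent cone on the two small resolutions of the conifold. They also showed that the two families meet at a conically singular metric, which realises Atiyah's flop at the level of metrics. The purpose of this paper is to prove both results by a shorter and more elementary method.

**Main results.** After a linear change of variables, the conifold $\{x_1^2+\dots+x_4^2=0\}$ becomes
$$\mathcal Z=\{W=(w_{jk})\in\mathfrak{gl}(2,\mathbb C):\det W=0\},$$
with vertex $o=0$. Let $\mathcal Z_+$ (respectively $\mathcal Z_-$) be the set of pairs $(W,l)\in\mathcal Z\times\mathbb P^1$ such that the line $l$ contains the rows (respectively columns) of $W$. The projections $\pi_\pm\colon\mathcal Z_\pm\to\mathcal Z$ are the two small resolutions, with exceptional curves $\mathcal C_\pm$. Write $p_\pm\colon\mathcal Z_\pm\to\mathbb P^1$ for the other projections, and put
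$$\mathcal L_\pm=p_\pm^*\mathcal O(\pm1),\qquad \Omega=w_{11}^{-1}\,dw_{11}\wedge dw_{21}\wedge dw_{12},\qquad \mathrm{vol}=\tfrac{3i}{4}\,\Omega\wedge\overline\Omega .$$
The form $\Omega$ lifts to a holomorphic volume form on $\mathcal Z_\pm$. The constant in $\mathrm{vol}$ is immaterial, since the dilations $m_\lambda(W)=\lambda W$ act trivially on cohomology and satisfy $m_\lambda^*\mathrm{vol}=\lambda^4\,\mathrm{vol}$.

**Theorem A.** *For every $s>0$ there are complete Calabi–Yau metrics $\omega_{\mathrm{CY},\pm s}$ on $\mathcal Z_\pm$ with the following properties.*

1. *Their Kähler classes are $\pm2\pi s\,c_1(\mathcal L_\pm)$.*
2. *They satisfy $\omega_{\mathrm{CY},\pm s}^3=\pi_\pm^*\mathrm{vol}$.*
3. *Their volume growth is maximal, and their tangent cone at infinity is $\mathbb C\times(\mathbb C^2/\mathbb Z_2)$.*

Let $\omega_{\mathrm{Stz}}$ be the Stenzel cone metric on $\mathcal Z$, normalised by $\omega_{\mathrm{Stz}}^3=\mathrm{vol}$, and let $\varrho$ be its radius function.

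**Theorem B.** *As $s\to0$ from either side, $\omega_{\mathrm{CY},s}$ converges in $C^\infty_{\mathrm{loc}}(\mathcal Z^{\mathrm{reg}})$ to the same incomplete Calabi–Yau metric $\omega_{\mathrm{CY},0}$. It has the following properties.*

1. *For some $\nu>0$ and every $k\ge0$,*
$$|\nabla^k_{\omega_{\mathrm{Stz}}}(\omega_{\mathrm{CY},0}-\omega_{\mathrm{Stz}})|=O(\varrho^{\nu-k})\qquad\text{as }\varrho\to0 .$$
2. *Its completion is a length space $(\mathcal Z,d_0)$. For any $o_\pm\in\mathcal C_\pm$, the space $(\mathcal Z,d_0,o)$ is the pointed Gromov–Hausdorff limit of $(\mathcal Z_\pm,\omega_{\mathrm{CY},\pm s},o_\pm)$ as $s\downarrow0$.*
3. *Its tangent cone at infinity is $\mathbb C\times(\mathbb C^2/\mathbb Z_2)$.*

These are Theorems A and B of [10]. There, the conical estimate is stated after pulling back by a local biholomorphism, which we find can be taken to be the identity.

**Comparison with related constructions.** The proof in [10] improves a semi Ricci-flat ansatz by several corrections in two asymptotic regions, until the error decays fast enough for Hein's existence theory [7]. To study the degeneration, it glues in the Candelas–de la Ossa metrics [1], proves a uniform Sobolev inequality and runs two Moser iterations. The limit is then identified using Song's estimates [16] and Zhang's extension [21] of the Hein–Sun theorem [8]. None of these steps is needed here.

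More recently, Liu [12] proved a general existence theorem for Ricci-flat metrics with a prescribed asymptotic cone, which covers the existence question in Theorem A. He also takes limits of metrics on expanding domains, and controls them by an iteration over scales based on harmonic analysis on the singular cone. His theorem concerns a fixed Kähler class. Earlier, Conlon–Rochon [5] had obtained from the smoothings of $\mathcal Z$ a singular metric with the two tangent cones of Theorem B.

Several of our ingredients are borrowed. The following come from [10], and we reprove what we use of them:

- the ansatz and its $\mathrm U(2)$-symmetry;
- the leading logarithmic correction;
- the comparison with the ambient Euclidean metric;
- the use of volume lower bounds to control diameters.

Barriers built from the distance to the singular set of the cone occur in Joyce's work on QALE metrics [9]. We apply Savin's theorem [15] as in Chiu–Székelyhidi [3]. Using a moment map as a coordinate is classical; see for instance [14].

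**Outline of the paper.** Section 2 writes the Monge–Ampère operator on invariant potentials as a Jacobian in two variables. Section 3 contains the first main point: one smoothed logarithm gives global barriers, uniformly in $s$. Section 4 deduces Theorem A and the smooth convergence. Section 5 contains the second main point, a maximum principle which forces the potential to become radial at the vertex, and completes the proof of Theorem B. Section 6 discusses some remaining questions. The general analytic results that we quote are stated in Appendix A.

## 2 Semi Ricci-flat Kähler metrics via symmetry reduction

In this section we describe the invariant functions (§2.1), compute their Monge–Ampère measure (§2.2), and apply the result to the ansatz of [10] (§2.3).

We work on $\mathcal Z_+$ with $s\ge0$, and identify $\mathcal Z_+\setminus\mathcal C_+$ with $\mathcal Z^{\mathrm{reg}}$. For a Kähler form $\omega$ we set
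$$\Delta_\omega f=\operatorname{tr}_\omega(i\partial\bar\partial f),\qquad |\partial f|^2=\operatorname{tr}_\omega(i\partial f\wedge\bar\partial f).$$
These are half the Riemannian Laplacian and half of $|df|^2$. The norm of a real $(1,1)$-form is the Euclidean norm of its eigenvalues.

### 2.1 Invariant functions

Define
$$R^2=\sum|w_{jk}|^2,\qquad \zeta=w_{12}-w_{21},\qquad \eta=|\zeta|^2,\qquad t=\log R^2,\qquad y=\eta/R^2 .$$
Let $\alpha_1=p_-^*\omega_{\mathrm{FS}}$ and $\alpha_2=p_+^*\omega_{\mathrm{FS}}$, where $[\omega_{\mathrm{FS}}]=2\pi c_1(\mathcal O(1))$. The form $\alpha_2$ is smooth on $\mathcal Z_+$, and $i\partial\bar\partial t=\alpha_1+\alpha_2$ on $\mathcal Z^{\mathrm{reg}}$.

An element $g\in\mathrm U(2)$ acts by $W\mapsto gWg^T$. It multiplies $\zeta$ by $\det g$ and preserves $R$, $\alpha_1$, $\alpha_2$ and $\mathrm{vol}$. Every orbit meets the plane $\Pi=\{w_{12}=w_{22}=0\}$, which is a fibre of $p_+$. On this plane
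$$R^2=|w_{11}|^2+|w_{21}|^2,\qquad \zeta=-w_{21},$$
and the diagonal subgroup rotates $w_{11}$ and $w_{21}$ independently. It follows that $d\zeta\ne0$ on $\mathcal Z^{\mathrm{reg}}$, and that the orbits there are the level sets of $(t,y)\in\mathbb R\times[0,1]$.

On the slice $(w_{11},w_{21})=e^{t/2}(\cos\theta,\sin\theta)$, a smooth invariant function is even about $\theta=0$ and about $\theta=\pi/2$. A smooth even function is a smooth function of the square of the variable [19]. Hence smooth invariant functions on $\mathcal Z^{\mathrm{reg}}$ are smooth in $(t,y)$ up to the boundary of the strip.

### 2.2 The Monge–Ampère operator on invariant potentials

Let $u$ be a smooth invariant function on $\mathcal Z^{\mathrm{reg}}$, and let $\omega=s\alpha_2+i\partial\bar\partial u$. We associate with $u$ the functions
$$\mu=u_t+\tfrac s2,\qquad v=u_y,\qquad q=\mu-yv,\qquad D=(1-y)\big(q^2-\tfrac{s^2}4\big).\tag{2.1}$$

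**Lemma 2.1.** *We have*
$$\frac{\omega^3}{\mathrm{vol}}\;e^{2t}\,dt\wedge dy=8\,dD\wedge d\mu .\tag{2.2}$$

*Proof.* By continuity we may assume $0<y<1$ and $w_{11}\ne0$. Put $z_1=w_{21}/w_{11}$ and $z_2=w_{12}/w_{11}$. Then
$$\Omega=w_{11}\,dw_{11}\wedge dz_1\wedge dz_2,\qquad e^t=|w_{11}|^2(1+|z_1|^2)(1+|z_2|^2),\qquad \alpha_j=\frac{i\,dz_j\wedge d\bar z_j}{(1+|z_j|^2)^2},$$
so $\mathrm{vol}=\frac34e^{2t}\,i\partial t\wedge\bar\partial t\wedge\alpha_1\wedge\alpha_2$. Differentiating
$$y=\frac{|z_1-z_2|^2}{(1+|z_1|^2)(1+|z_2|^2)}$$
gives $\partial y=\sqrt{y(1-y)}\,(e_1+e_2)$, where $e_j$ is a multiple of $dz_j$ with $\alpha_j=ie_j\wedge\bar e_j$.

Since $du=(q-\frac s2)\,dt+yv\,d\log\eta$ and $\log\eta=t+\log y$ is pluriharmonic,
$$\omega=(q-\tfrac s2)\alpha_1+(q+\tfrac s2)\alpha_2+i\partial\mu\wedge\bar\partial t+y^{-1}\,i\partial(yv)\wedge\bar\partial y .\tag{2.3}$$
In the coframe $(\partial t,e_1,e_2)$ this form has matrix
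$$\begin{pmatrix}\mu_t&m&m\\ m&q-\frac s2+n&n\\ m&n&q+\frac s2+n\end{pmatrix},\qquad m=\sqrt{y(1-y)}\,\mu_y,\quad n=(1-y)(\mu_y-q_y).$$
The determinant is $\mu_t(q^2-\frac{s^2}4+2qn)-2qm^2$. This equals $D_t\mu_y-D_y\mu_t$, because $q_t=\mu_t-y\mu_y$. Finally, $\omega^3/\mathrm{vol}$ is $8e^{-2t}$ times the determinant. ∎

For $s=0$, the radial function $\mathcal K=(81/128)^{1/3}R^{4/3}$ solves $(i\partial\bar\partial\mathcal K)^3=\mathrm{vol}$. It is the potential of $\omega_{\mathrm{Stz}}$, and $\varrho^2=2\mathcal K$.

**Lemma 2.2.** *Suppose that $\omega>0$ on $\mathcal Z^{\mathrm{reg}}$ and that $u$ is bounded near $R=0$. Then*
$$u_{tt}>0,\qquad u_t>0,\qquad q>\tfrac s2,\qquad q+v>\tfrac s2 .$$
*If $u$ extends smoothly to $\mathcal Z_+$, then also $v=O(R^2)$ near $\mathcal C_+$.*

*Proof.* On a line $\mathbb C^*W$, the form $\omega$ restricts to $u_{tt}\,i\partial t\wedge\bar\partial t$. So $u$ is strictly convex in $t$. It is bounded as $t\to-\infty$, and therefore $u_t>0$.

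On $\Pi\setminus\{0\}$ the function $u$ is strictly plurisubharmonic, and
$$q-\tfrac s2=R^2\frac{\partial u}{\partial|w_{11}|^2},\qquad q+v-\tfrac s2=R^2\frac{\partial u}{\partial|w_{21}|^2}.$$
A smooth strictly subharmonic function $f(|z|^2)$ on $\mathbb C$ has $f'>0$. Thus each expression is positive when the other coordinate is nonzero. When the other coordinate vanishes, the expression equals $u_t$. If $u$ is smooth at the origin of $\Pi$, both partial derivatives are bounded near it, and subtracting gives $v=O(R^2)$. ∎

### 2.3 The semi Ricci-flat family

Put $H=\sqrt{R^2+s^2}$. The ansatz of Langlais and Majewski is
$$\omega_s=s\alpha_2+i\partial\bar\partial P_s,\qquad P_s=H-s\log(H+s)+\tfrac12\eta .$$
In particular $\omega_0=i\partial\bar\partial(R+\frac12\eta)$.

**Proposition 2.3.** *The form $\omega_s$ is Kähler on $\mathcal Z_+$ if $s>0$, and on $\mathcal Z^{\mathrm{reg}}$ if $s=0$. It satisfies*
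$$\omega_s^3=\Big(1+\frac1{2H}\Big)\mathrm{vol},\qquad \omega_s\ge\tfrac i2\,d\zeta\wedge d\bar\zeta,\tag{2.4}$$
$$\Delta_{\omega_s}H=2+\frac{1+s^2/H^2}{2H+1},\qquad |\partial H|^2_{\omega_s}=\frac{R^2}H-\frac{2\eta}{2H+1}.\tag{2.5}$$

*Proof.* For $u=P_s$ we find $q=H/2$, $\mu=(H+\eta)/2$ and $D=(R^2-\eta)/4$. Also $e^{2t}dt\wedge dy=2H\,dH\wedge d\eta$. So (2.2) gives the volume identity. Formula (2.3), applied to $P_s-\eta/2$, gives
$$\omega_s-\tfrac i2\,d\zeta\wedge d\bar\zeta=\frac{H-s}2\,\alpha_1+\frac{H+s}2\,\alpha_2+\frac{R^2}{4H}\,i\partial t\wedge\bar\partial t>0\quad\text{on }\mathcal Z^{\mathrm{reg}}.$$
When $s>0$, the form $\omega_s$ is semipositive along $\mathcal C_+$ by continuity, and nondegenerate there by the volume identity.

Now vary $u$ in the direction $f(H)$. The variations are $\dot\mu=R^2f'/(2H)$ and $\dot D=(R^2-\eta)f'/2$, so the linearisation of (2.2) reads
$$(2H+1)\,\Delta_{\omega_s}f(H)=2(R^2-\eta)f''+2(2H+1)f'+(R^2f'/H)'.$$
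Here primes denote derivatives in $H$, with $R^2=H^2-s^2$. Comparing coefficients with $\Delta f(H)=f'\Delta H+f''|\partial H|^2$ gives (2.5). ∎

In particular, $\zeta$ and $\sqrt R$ are $1$-Lipschitz for $\omega_0$.

## 3 Barriers for the Monge–Ampère equation

Fix $s_0\ge1$ and let $0<s\le s_0$. We construct two barriers in §3.1 and use them in §3.2 to solve Dirichlet problems with uniform bounds. In §3.1, norms and Laplacians refer to $\omega_s$.

### 3.1 A single correction term

For a constant $B\ge s_0$ to be chosen, define smooth invariant functions on $\mathcal Z_+$ by
$$\tau=H+B,\qquad a=\sqrt{\eta+\tau},\qquad h=-\tfrac12\log(\tau+a),\qquad \psi=\sqrt{B/\tau}\le1 .$$
The function $h$ is a smoothing of the leading correction $-\frac12\log(H+\sqrt{\eta+s^2})$ of [10]. It leaves an error of order $\tau^{-3/2}$, which the superharmonic function $\psi$ will absorb.

**Lemma 3.1.** *There is an absolute constant $C_1\ge1$ such that, on all of $\mathcal Z_+$,*
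$$|i\partial\bar\partial h|+|i\partial\bar\partial\psi|\le\frac{C_1}\tau,\qquad \Big|\Delta h+\frac1{2\tau}\Big|\le\frac{C_1\psi}\tau,\qquad \Delta\psi\le-\frac\psi{4\tau}.$$

*Proof.* All constants in this proof are absolute. The function $H$ is plurisubharmonic, being the norm of the holomorphic map $(W,s)$. By (2.5) we have $2\le\Delta H\le4$, hence $|i\partial\bar\partial\tau|\le4$, and also $|\partial\tau|^2\le\tau$. By (2.4), $|i\partial\bar\partial\eta|\le2$ and $|\partial\eta|^2\le2\eta$. Differentiating $a^2=\eta+\tau$ now gives
$$|\partial a|\le C,\qquad |i\partial\bar\partial a|\le C/a\le C\tau^{-1/2}.$$
These bounds imply the first estimate. They also show that
$$-2\Delta h=\frac{\Delta H}{\tau+a}-\frac{|\partial H|^2}{(\tau+a)^2}+O(\tau^{-3/2}).$$
Since $s\le\min(H,B)$ and $\eta\le H^2$, the formulas (2.5) give
$$\Delta H=2+O(B/\tau),\qquad |\partial H|^2=\frac{\tau^2-a^2}\tau+O(B).$$
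Therefore
$$-2\Delta h=\frac2{\tau+a}-\frac{\tau-a}{\tau(\tau+a)}+O(B\tau^{-2}+\tau^{-3/2})=\frac1\tau+O\Big(\frac\psi\tau\Big).$$
Finally,
$$\Delta\psi=\frac\psi\tau\Big(-\frac{\Delta H}2+\frac{3|\partial H|^2}{4\tau}\Big)\le-\frac\psi{4\tau}.\qquad∎$$

We now fix
$$A=4C_1+4,\qquad B=\max(s_0,\,2C_1^2A^2),\qquad A'=A+48B .$$

**Proposition 3.2.**

1. *The form $\omega_s+i\partial\bar\partial(h-A\psi)$ is Kähler on $\mathcal Z_+$, and its cube is greater than $\mathrm{vol}$.*
2. *If $\omega_s+i\partial\bar\partial\varphi$ is Kähler with cube $\mathrm{vol}$ on an open set, then $\Delta(\varphi-h-A'\psi)>0$ there.*

*Proof.* (1) Let $\beta=i\partial\bar\partial(h-A\psi)$. Then $|\beta|\le C_1A/\tau\le\frac12$, so $\omega_s+\beta>0$. Moreover $|\beta|^2\le B/(2\tau^2)\le\psi/(2\tau)$. We use $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$, together with $\log(1+\frac1{2H})\ge\frac1{2H+1}\ge\frac1{2\tau}$. This gives
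$$\log\frac{(\omega_s+\beta)^3}{\mathrm{vol}}\ge\frac1{2\tau}+\Delta h-A\Delta\psi-|\beta|^2\ge\Big(\frac A4-C_1-\frac12\Big)\frac\psi\tau>0 .$$

(2) The arithmetic–geometric mean inequality gives $3+\Delta\varphi\ge3(1+\frac1{2H})^{-1/3}$. Treating $H\le1$ and $H\ge1$ separately, we obtain
$$\Delta\varphi\ge-\min\Big(3,\frac1{2H}\Big)\ge-\frac1{2\tau}-\frac{12B^2}{\tau^2}\ge-\frac1{2\tau}-\frac{12B\psi}\tau .$$
Hence $\Delta(\varphi-h-A'\psi)\ge(A'/4-C_1-12B)\,\psi/\tau>0$. ∎

### 3.2 The Dirichlet problems

The following form of the comparison principle applies both on $\mathcal Z_+$ and on $\mathcal Z$.

**Lemma 3.3.** *Let $\omega$ and $\omega+i\partial\bar\partial f$ be Kähler on $\{0<R\le T\}$, with $f$ smooth and bounded. If $(\omega+i\partial\bar\partial f)^3\ge\omega^3$, then $f\le\max_{\{R=T\}}f$.*

*Proof.* The arithmetic–geometric mean inequality gives $\Delta_\omega f\ge0$. For $\varepsilon>0$, the function $f+\varepsilon\log(R/T)$ is then subharmonic and tends to $-\infty$ as $R\to0$. Apply the maximum principle and let $\varepsilon\to0$. ∎

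By Proposition 3.2(1) and Theorem A.1, for each $T\ge1$ there is a smooth function $\varphi_{s,T}$ on $\{R\le T\}\subset\mathcal Z_+$ with
$$\omega_{s,T}:=\omega_s+i\partial\bar\partial\varphi_{s,T}>0,\qquad \omega_{s,T}^3=\mathrm{vol},\qquad \varphi_{s,T}=h-A\psi\ \text{ on }\{R=T\}.$$
It is unique by Lemma 3.3, and hence $\mathrm U(2)$-invariant. The same lemma and Proposition 3.2(2) give
$$h-A\psi\le\varphi_{s,T}\le h+A'\psi .$$
Note that $0\le(\tau+a)-(R+|\zeta|)\le2B+\sqrt\tau$. So, with $C$ depending only on $s_0$,
$$|\varphi_{s,T}|\le C\ \text{ for }R\le1,\qquad \big|\varphi_{s,T}+\tfrac12\log(R+|\zeta|)\big|\le CR^{-1/2}\ \text{ for }1\le R\le T.\tag{3.1}$$

## 4 The complete Calabi–Yau metrics

We first turn (3.1) into an estimate for the metrics where $R$ is large (§4.1). We then carry it inwards and pass to the limits $T\to\infty$ and $s\to0$ (§4.2). The tangent cone at infinity is identified in §4.3.

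### 4.1 Estimates at infinity

**Lemma 4.1.** *There are $R_*,C\ge1$, depending only on $s_0$, such that*
$$|\omega_{s,T}-\omega_0|_{\omega_0}\le CR^{-1/2}\le\tfrac12\qquad\text{on }\{R_*\le R\le T/2\}.\tag{4.1}$$

*Proof.* We prove the estimate at the point $m_\lambda(x)$, where $R(x)=1$ and $\lambda\le T/2$ is large.

Since $d\zeta\ne0$, there are holomorphic coordinates $\xi$ centred at $x$ with
$$\xi_1=\zeta-\zeta(x),\qquad \mathrm{vol}=\Big(i\sum d\xi_j\wedge d\bar\xi_j\Big)^3 .$$
Using translates of finitely many charts, we may assume that they are defined on a ball of fixed radius contained in $\{\frac12<R<2\}$. On this ball the forms $\omega_\sigma-\frac i2d\zeta\wedge d\bar\zeta$, for $0\le\sigma\le1$, have potentials $G_\sigma(\xi)$ whose derivatives of every order in $(\sigma,\xi)$ are bounded independently of $x$.

Pass to the coordinates $z=(\lambda^{1/2}\xi_1,\xi_2,\xi_3)$ and restrict to a ball of the same radius. The form $\lambda^{-1}m_\lambda^*\omega_{s,T}$ has potential
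$$U=G_{s/\lambda}(\lambda^{-1/2}z_1,z_2,z_3)+\tfrac12|z_1|^2+\lambda^{-1}\varphi_{s,T}\circ m_\lambda .$$
Its cube is $\lambda\,\mathrm{vol}$, which means that $\det(U_{j\bar k})=1$. Likewise $\lambda^{-1}m_\lambda^*\omega_0$ has potential
$$V_\lambda=G_0(\lambda^{-1/2}z_1,z_2,z_3)+\tfrac12|z_1|^2 .$$
In every $C^k$ norm, $V_\lambda$ differs by $O(\lambda^{-1/2})$ from $V=G_0(0,z_2,z_3)+\frac12|z_1|^2$. By (2.4), the complex Hessian of $V_\lambda$ has determinant $1+O(\lambda^{-1})$. Hence $V$ is plurisubharmonic with $\det(V_{j\bar k})=1$.

By (3.1), the last term of $U$ is $O(\lambda^{-1}\log\lambda)$, so $|U-V|\le C\lambda^{-1/2}$. For large $\lambda$, Theorem A.2 upgrades this to a $C^2$ bound of the same order at the origin. The same bound then holds for $U-V_\lambda$, and this is (4.1). ∎

### 4.2 Existence, uniqueness and smooth convergence

**Theorem 4.2.** *For each $s\ge0$ there is a unique $\varphi_s\in C^\infty(\mathcal Z^{\mathrm{reg}})$, bounded near $R=0$, such that*
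$$\omega_{\mathrm{CY},s}:=\omega_s+i\partial\bar\partial\varphi_s>0,\qquad \omega_{\mathrm{CY},s}^3=\mathrm{vol},\qquad \lim_{R\to\infty}\big(\varphi_s+\tfrac12\log(R+|\zeta|)\big)=0 .$$
*It is $\mathrm U(2)$-invariant, and the following hold.*

1. *The estimates (3.1) and (4.1), with $T=\infty$, hold for $\varphi_s$ and $\omega_{\mathrm{CY},s}$ uniformly in $s\in[0,s_0]$.*
2. *If $s>0$, then $\varphi_s$ is smooth on $\mathcal Z_+$ and $\omega_{\mathrm{CY},s}$ is a complete Kähler metric there.*
3. *As $s\to0$, $\varphi_s\to\varphi_0$ in $C^\infty_{\mathrm{loc}}(\mathcal Z^{\mathrm{reg}})$.*

*Proof.* Uniqueness follows by applying Lemma 3.3 to the difference of two solutions and letting $T\to\infty$. It implies invariance.

Let $s>0$, $T\ge2R_*$ and $\omega=\omega_{s,T}$. The metric $\omega$ is Ricci-flat and the functions $w_{jk}$ are harmonic. By Bochner's formula, $\operatorname{tr}_\omega(i\partial\bar\partial R^2)=\sum|dw_{jk}|_\omega^2/2$ is subharmonic. It is bounded on $\{R=R_*\}$ by Lemma 4.1, so
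$$\omega\ge C^{-1}\,i\partial\bar\partial R^2\qquad\text{on }\{R\le R_*\}.$$
Together with $\omega^3=\mathrm{vol}$ and (4.1), this bounds $\omega$ above and below on each compact subset of $\mathcal Z^{\mathrm{reg}}$, uniformly in $s$ and in large $T$. By (3.1) and Theorem A.3, the functions $\varphi_{s,T}$ are then uniformly bounded in $C^\infty_{\mathrm{loc}}(\mathcal Z^{\mathrm{reg}})$.

Near $\mathcal C_+$ we only need estimates for fixed $s$. We have $\Delta_\omega\varphi_{s,T}=3-\operatorname{tr}_\omega\omega_s$. So Theorem A.4 gives a constant $\Lambda=\Lambda(s)$ such that, on $\{R\le R_*\}$,
$$\Delta_\omega\big(\log\operatorname{tr}_\omega\omega_s-(\Lambda+1)\varphi_{s,T}\big)\ge\operatorname{tr}_\omega\omega_s-3(\Lambda+1).$$
The maximum principle, (3.1) and (4.1) bound $\operatorname{tr}_\omega\omega_s$ on this set independently of $T$. Since $\omega^3=\mathrm{vol}$, Theorem A.3 applies near $\mathcal C_+$ as well.

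A subsequence of $\varphi_{s,T}$ therefore converges in $C^\infty_{\mathrm{loc}}(\mathcal Z_+)$ to the required function $\varphi_s$ as $T\to\infty$. The limit metric is complete, because by (4.1) the proper function $\sqrt R$ has bounded gradient at infinity.

The uniform estimates pass to $\varphi_s$. Hence every sequence $s_j\to0$ has a subsequence along which $\varphi_{s_j}$ converges in $C^\infty_{\mathrm{loc}}(\mathcal Z^{\mathrm{reg}})$ to a solution of the problem with $s=0$. This proves that $\varphi_0$ exists, and its uniqueness gives (3). ∎

### 4.3 The tangent cone at infinity

**Proposition 4.3.** *For $s>0$, the tangent cone at infinity of $\omega_{\mathrm{CY},s}$ is $\mathbb C\times(\mathbb C^2/\mathbb Z_2)$, and every geodesic ball satisfies*
$$\operatorname{Vol}B(x,r)\ge\tfrac12\operatorname{Vol}B_{\mathbb R^6}(r).\tag{4.2}$$

The proof of the first assertion uses only (4.1) and the finite diameter of $\{R\le R_*\}$. We will use it again for $s=0$.

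*Proof.* Rescale distances by $\varepsilon$, and write $o(1)$ for quantities which tend to zero with $\varepsilon$. Put
$$\hat\zeta=\varepsilon\zeta,\qquad \hat\Sigma=\tfrac12\varepsilon^2(W+W^T),\qquad \hat R=\varepsilon^2R .$$
In the coordinates $(\hat\zeta,\hat\Sigma)$, the conifold becomes $X_\varepsilon=\{\det\hat\Sigma=-\varepsilon^2\hat\zeta^2/4\}$, and
$$\hat R^2=|\hat\Sigma|^2+\tfrac12\varepsilon^2|\hat\zeta|^2,\qquad \varepsilon^2\omega_0=i\partial\bar\partial\big(\hat R+\tfrac12|\hat\zeta|^2\big).$$
These expressions make sense at $\varepsilon=0$. There the substitution $\hat\Sigma=\frac12zz^T$ identifies $X_0$ with the flat cone $\mathbb C\times(\mathbb C^2/\mathbb Z_2)$.

For $0<\theta<1<L$, let
$$Y_\varepsilon=\{\theta^2\le\hat R\le L^2,\ |\hat\zeta|\le L\}\subset X_\varepsilon .$$
The map $(\hat\zeta,\hat R)$ is a proper submersion on $X_0\cap\{\hat R>0\}$. So for small $\varepsilon$ there are diffeomorphisms $F_\varepsilon\colon Y_0\to Y_\varepsilon$ which preserve $(\hat\zeta,\hat R)$ and tend smoothly to the inclusion. By (4.1), $F_\varepsilon$ pulls back the rescaled Calabi–Yau metric to one which converges uniformly to the flat metric.

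It remains to control the region $\{\hat R\le\theta^2\}$. The following three facts hold in the rescaled Calabi–Yau space, and also in $X_0$.

(a) *Along a path of length $l$, each of $\hat\zeta$ and $\hat R^{1/2}$ changes by at most $(1+o(1))\,l+o(1)$.* Indeed, both functions are $(1+o(1))$-Lipschitz where $R\ge\varepsilon^{-1/2}$, by (4.1), and both are $o(1)$ elsewhere.

(b) *A point with $\hat R\le\theta^2$ lies within $C\theta+o(1)$ of a point with $\hat R=\theta^2$ and the same $\hat\zeta$.* Move the point into $\Pi$ with $w_{11}\ge0$, and increase $w_{11}$ while keeping $w_{21}$ fixed. This path has $\omega_0$-speed at most $R^{-1/2}\le w_{11}^{-1/2}$, so it reaches $\{R=r\}$ within length $2\sqrt r$. The set $\{R\le R_*\}$ contributes $o(1)$ after rescaling.

(c) *Two points $x,x'\in Y_\varepsilon$ with $\hat R=\theta^2$ are joined in $Y_\varepsilon$ by a path of length at most $|\hat\zeta(x)-\hat\zeta(x')|+C\theta+o(1)$.* In $Y_0$, this hypersurface is the product of a disc and an $\mathbb{RP}^3$ of diameter $C\theta$. Now apply $F_\varepsilon$.

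Fix $\ell>1$ and let $Q_\varepsilon=\{\hat R\le\ell^2,\ |\hat\zeta|\le\ell\}$. By (a), for small $\varepsilon$ this set contains the ball of radius $\ell-1$ about $o_+$. By (b), $Q_\varepsilon\cap Y_\varepsilon$ is $(C\theta+o(1))$-dense in it, and $o_+$ is equally close to $\{\hat\zeta=0,\ \hat R=\theta^2\}$.

The set $Q_\varepsilon\cap Y_\varepsilon$ has diameter at most $C\ell$. If $L$ is a large multiple of $\ell$, then by (a) an almost minimising path between two of its points can leave $Y_\varepsilon$ only through $\{\hat R=\theta^2\}$. Replace the part between its first and last visits to this hypersurface by the path in (c). By (a), this adds at most $C\theta+o(1)$ to the length.

Thus distances in $Q_\varepsilon\cap Y_\varepsilon$ agree with the intrinsic distances of $Y_\varepsilon$ up to $C\theta+o(1)$, and the same is true for $\varepsilon=0$. The intrinsic distances converge under $F_\varepsilon$. Letting $\varepsilon\to0$ and then $\theta\to0$ proves pointed Gromov–Hausdorff convergence to $X_0$.

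Finally, the rescaled unit ball about $o_+$ contains $F_\varepsilon(Y_0\cap B(0,1-C\theta))$ for small $\varepsilon$. So the asymptotic volume ratio is at least that of $X_0$, which is $\frac12$. The Bishop–Gromov inequality gives (4.2). ∎

*Proof of Theorem A.* On $\mathcal Z_+$ we have $[\omega_{\mathrm{CY},s}]=s[\alpha_2]=2\pi s\,c_1(\mathcal L_+)$. Theorem 4.2 and Proposition 4.3 give the other assertions. Transposition of matrices lifts to a biholomorphism $\jmath\colon\mathcal Z_-\to\mathcal Z_+$ which preserves $\mathrm{vol}$ and satisfies $\jmath^*\mathcal L_+=\mathcal L_-^{-1}$. Set $\omega_{\mathrm{CY},-s}=\jmath^*\omega_{\mathrm{CY},s}$. ∎

## 5 The singular limit

In this section $u=u_s:=P_s+\varphi_s$, so that $\omega_{\mathrm{CY},s}=s\alpha_2+i\partial\bar\partial u$. The functions $\mu,v,q,D$ are defined by (2.1). We show in §5.1 that $v$ is of higher order than $\mu$ near the vertex. This gives the conical asymptotics in §5.2, and the Gromov–Hausdorff convergence follows in §5.3.

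### 5.1 A maximum principle for the angular derivative

**Lemma 5.1.** *There is an absolute constant $C_2$ such that $u_{tt}\le C_2\,\mu$ for all $s>0$.*

*Proof.* Write $\omega=\omega_{\mathrm{CY},s}$, and let $X$ be the vector field on $\mathcal Z_+$ generating the dilations $m_{e^{t/2}}$. The function $\mu=Xu+\frac s2$ is smooth and positive on $\mathcal Z_+$. The Lie derivatives of $\omega$ and $\mathrm{vol}$ along $X$ are $i\partial\bar\partial\mu$ and $2\,\mathrm{vol}$. Hence $\Delta_\omega\mu=2$, that is, the Riemannian Laplacian of $\mu$ is $4$.

Consider the complete Ricci-flat manifold $\mathcal Z_+\times\mathbb R$, with coordinate $x$ on the second factor. For $\ell>0$, the function $\mu+2(\ell^2-x^2)$ is harmonic, and it is positive where $|x|<\ell$. Theorem A.5, applied on the ball of radius $\ell$ about $(p,0)$, gives
$$|d\mu|(p)\le C\,\frac{\mu(p)+2\ell^2}\ell .$$
Taking $\ell^2=\mu(p)$ yields $|\partial\mu|^2\le C_2\mu$. On a line $\mathbb C^*W$ we have $\omega=u_{tt}\,i\partial t\wedge\bar\partial t$ and $\partial\mu=u_{tt}\,\partial t$. Therefore $u_{tt}\le|\partial\mu|^2$. ∎

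We apply the maximum principle to the ratio $\kappa=v/q$. By Lemma 2.2 and (2.1),
$$\kappa>-1,\qquad 1+y\kappa=\frac\mu q>0,\qquad v=\frac{\mu\kappa}{1+y\kappa}.\tag{5.1}$$

**Lemma 5.2.** *Let $s>0$, $0\le\delta\le1$ and $\varepsilon_0=1/(2+3C_2)$. If $\kappa\mu^{-\delta}$ has a positive local maximum or a negative local minimum at a point $p\in\mathcal Z^{\mathrm{reg}}$, then*
$$\delta\ge\varepsilon_0\,(1+y\kappa)\quad\text{at }p .$$

*Proof.* *Step 1: the equation for $v$.* Put $E=u_{tt}$. Since $E>0$, we may use $(\mu,y)$ as local coordinates on the strip. For the rest of the proof, subscripts denote derivatives in these coordinates. Then $t_\mu=1/E$, and the closedness of $\mu\,dt+v\,dy$ gives $t_y=-v_\mu$. Let $N=-D_y$, so that
$$N=q^2-\tfrac{s^2}4-2(1-y)qq_y,\qquad N_y=4qq_y-2(1-y)(q_y^2+qq_{yy}).\tag{5.2}$$
Equation (2.2) becomes $8N=e^{2t}t_\mu$. In particular $N>0$. Taking the logarithmic derivative in $y$ gives
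$$E\,v_{\mu\mu}+2v_\mu+\frac{N_y}N=0 .\tag{5.3}$$

*Step 2: comparison at $p$.* Let $c\neq0$ be the value of $\kappa\mu^{-\delta}$ at $p$. Near $p$ define
$$\bar\kappa=c\mu^\delta,\qquad b=\frac1{1+y\bar\kappa}>0,\qquad \bar v=\mu\bar\kappa b,\qquad \bar q=\mu-y\bar v=\mu b .$$
Let $\bar N$ be given by (5.2) with $\bar q$ in place of $q$, and put $f=v-\bar v$. The last expression in (5.1) is increasing in $\kappa$. So $cf$ has a local maximum at $p$, with value zero. At $p$ we therefore have
$$f_\mu=0,\qquad cf_{\mu\mu}\le0,\qquad y(1-y)f_y=0,\qquad c\,\big[y(1-y)f_{yy}+2(1-2y)f_y\big]\le0 .$$
This includes the boundary cases, since $cf_y\le0$ if $y=0$ and $cf_y\ge0$ if $y=1$.

Substituting $q=\bar q-yf$ into (5.2), we find at $p$ that
$$N=\bar N,\qquad N_y-\bar N_y=2q\,\big[y(1-y)f_{yy}+2(1-2y)f_y\big].$$
Since $E$, $q$ and $N$ are positive, (5.3) implies
$$c\,\Big(E\,\bar v_{\mu\mu}+2\bar v_\mu+\frac{\bar N_y}{\bar N}\Big)\ge0\quad\text{at }p .\tag{5.4}$$

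*Step 3: evaluation.* We have $\mu b_\mu=-\delta b(1-b)$ and $b_y=-\bar\kappa b^2$. Hence
$$\bar v_\mu=\bar\kappa b\,(1+\delta b),\qquad \mu\bar v_{\mu\mu}=\bar\kappa b\cdot\delta b\,(1-\delta+2\delta b),$$
$$\bar N=\mu^2b^3(1+2\bar\kappa-y\bar\kappa)-\tfrac{s^2}4,\qquad \bar N_y=-\bar\kappa b\,\big(3\bar N+\tfrac34s^2+\mu^2b^2\big).$$
Divide (5.4) by $c\bar\kappa b>0$, and use $E\le C_2\mu$ and $\bar N(p)>0$. The result is
$$C_2\,\delta b\,(1+2\delta b)+2(1+\delta b)-3\ge0 .$$
If $\delta b\le1$, this gives $(2+3C_2)\,\delta b\ge1$. So $\delta b\ge\varepsilon_0$ in all cases, which is the assertion. ∎

**Proposition 5.3.** *There are $\delta,C>0$ such that the limit potential $u=u_0(t,y)$ satisfies*
$$|u_y|\le C\,u_t^{1+\delta}\qquad\text{on }\{0<R\le1\}.\tag{5.5}$$

*Proof.* For $s=0$, the functions $\mu$, $q$ and $1+\kappa$ are positive on the compact set $\{R=1\}$, by Lemma 2.2. By Theorem 4.2(3), there is then $c_1\in(0,1)$ such that, for all small $s>0$,
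$$c_1\le\mu\le c_1^{-1},\qquad c_1\le1+\kappa\le c_1^{-1}\qquad\text{on }\{R=1\}.$$
Fix such an $s$. By Lemma 2.2 we have $\mu,q\ge s/2$ and $v=O(R^2)$. So for any $\delta$, the function $\kappa\mu^{-\delta}$ is continuous on the compact set $\{R\le1\}\subset\mathcal Z_+$ and vanishes on $\mathcal C_+$.

We apply Lemma 5.2 twice. With $\delta=0$, it shows that a negative minimum of $\kappa$ on $\{R\le1\}$ can occur only on $\{R=1\}$. Thus $1+y\kappa\ge c_1$ on $\{R\le1\}$. With $\delta=c_1\varepsilon_0/2$, it then shows that $|\kappa|\mu^{-\delta}$ attains its maximum on $\{R=1\}$.

By (5.1), $|v|\le C\mu^{1+\delta}$ on $\{R\le1\}$, where $C$ and $\delta$ do not depend on $s$. Now let $s\to0$. ∎

### 5.2 Conical behaviour at the vertex

**Theorem 5.4.** *With $\delta$ as in Proposition 5.3, for every $k\ge0$ we have*
$$|\nabla^k_{\omega_{\mathrm{Stz}}}(\omega_{\mathrm{CY},0}-\omega_{\mathrm{Stz}})|=O(\varrho^{2\delta-k})\qquad\text{as }\varrho\to0 .$$

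*Proof.* For $t\le0$, the function $u=u_0$ is bounded, and it is increasing and convex in $t$. In particular $u_t$ is bounded, so (5.5) gives $|u_y|\le Lu_t$ for some $L>0$. Integrating along a segment, we get
$$u(t,y)\le u(t+L,y')\qquad\text{for all }y,y'\in[0,1]\text{ and }t\le-L .\tag{5.6}$$
Thus $u$ tends to a constant as $t\to-\infty$, uniformly in $y$. We subtract this constant, so that $u>0$ and $u\to0$ at the vertex.

Apply Lemma 3.3 to $\pm(u-\mathcal K)$ on $\{0<R\le e^{t/2}\}$. Since $u-\mathcal K$ tends to zero at the vertex, its maximum on the boundary is nonnegative and its minimum there is nonpositive. So for each $t$ there is a number $y_t\in[0,1]$ with
$$u(t,y_t)=\mathcal K(t).$$
For $t\le-L-1$, convexity and (5.6) now give
$$u_t(t,y)\le u(t+1,y)\le\mathcal K(t+1+L)=C\,\mathcal K(t).$$
By (5.5), $|u_y|\le C\mathcal K^{1+\delta}$. Integrating from $y_t$, we conclude that
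$$|u-\mathcal K|\le C\,\mathcal K^{1+\delta}.$$

On $\{\frac12<R<2\}$, the function $\lambda^{-4/3}u\circ m_\lambda$ solves the same Monge–Ampère equation as $\mathcal K$, and differs from $\mathcal K$ by $O(\lambda^{4\delta/3})$ as $\lambda\to0$. Apply Theorem A.2 in finitely many charts in which $\mathrm{vol}$ is standard. It gives the same bound for every derivative along $\{R=1\}$. Since $\varrho$ is a constant multiple of $R^{2/3}$, scaling back proves the theorem. ∎

### 5.3 Gromov–Hausdorff convergence

*Proof of Theorem B.* Transposition preserves $R$, $\eta$ and $\mathrm{vol}$, so by uniqueness it preserves $\varphi_0$. It is therefore enough to treat $s\downarrow0$ on $\mathcal Z_+$. The smooth convergence is Theorem 4.2(3), and assertion (1) is Theorem 5.4.

The metric $\omega_{\mathrm{CY},0}$ is uniformly equivalent to $\omega_{\mathrm{Stz}}$ on $\{0<R\le1\}$, and to $\omega_0$ on $\{R\ge1\}$. Hence it is incomplete, and its completion is obtained by adding the single point $o$. The result is a complete length space $(\mathcal Z,d_0)$ in which $\{R\le R_*\}$ has finite diameter. The proof of Proposition 4.3 now gives assertion (3).

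For assertion (2), let $d_s$ be the distance of $\omega_{\mathrm{CY},s}$, and fix $r\in(0,1)$. The smooth convergence and the uniform estimate (4.1) show that
$$\sup_{\{R\ge r\}}|\omega_{\mathrm{CY},s}-\omega_{\mathrm{CY},0}|_{\omega_{\mathrm{CY},0}}\to0\qquad\text{as }s\to0 .\tag{5.7}$$
By comparison with the cone, the $d_0$-diameter of $\{R\le r\}$ is at most $Cr^{2/3}$. So is the intrinsic diameter of the connected hypersurface $\{R=r\}$. By (5.7), the latter bound also holds for $\omega_{\mathrm{CY},s}$ when $s$ is small.

Suppose that a point of $\{R\le r\}\subset\mathcal Z_+$ has $d_s$-distance $\ell$ from $\{R=r\}$. The ball of radius $\ell$ about it lies in $\{R\le r\}$, a set whose volume is $Cr^4$ by homogeneity. By (4.2), $\ell^6\le Cr^4$. Thus $\{R\le r\}$ has $d_s$-diameter at most $Cr^{2/3}$ for small $s$, with $C$ independent of $r$.

Given a path in either space, keep the parts before its first visit and after its last visit to $\{R\le r\}$. Join these parts in the other space by a path of length at most $Cr^{2/3}$. By (5.7), for all $x,x'\in\mathcal Z_+$,
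$$d_s(x,x')\le(1+o(1))\,d_0(\pi_+x,\pi_+x')+Cr^{2/3},$$
$$d_0(\pi_+x,\pi_+x')\le(1+o(1))\,d_s(x,x')+Cr^{2/3},$$
where $o(1)\to0$ as $s\to0$, uniformly in $x,x'$. The map $\pi_+$ is surjective and sends $o_+$ to $o$. Letting $s\to0$ and then $r\to0$ proves (2). ∎

## 6 Discussion and open questions

**Relation to the Langlais–Majewski metrics.** The formulas in [10, §3 and Theorem 4.1] show that the metrics constructed there have potential $-\frac12\log(R+|\zeta|)+o(1)$ relative to $\omega_s$. By the uniqueness in Theorem 4.2, they coincide with those obtained here. Beyond Theorems A and B, Langlais and Majewski compute further terms of the expansion at infinity with gluing problems in mind. We have not reproved that refinement.

**The rate at the vertex.** Our exponent $\nu=2\delta$ is not explicit. Linearising (5.3) at the Stenzel metric, with $v$ independent of $y$, gives
$$\tfrac23\mu^2v''+2\mu v'-4v=0 .$$
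The solution $\mu^{\sqrt7-1}$ suggests that the optimal rate is $\nu=2\sqrt7-4$. We do not prove this.

**Relation to the Conlon–Rochon metric.** Langlais and Majewski ask whether $\omega_{\mathrm{CY},0}$ agrees with the singular metric of [5]. By Theorem 4.2, it would be enough to show that the latter, suitably normalised, has a locally bounded potential equal to $R+\frac12\eta-\frac12\log(R+|\zeta|)+o(1)$ at infinity.

## Appendix A. Standard analytic results

Besides the maximum principle, Schauder estimates, Bochner's formula and the Bishop–Gromov inequality, we have used the following general theorems.

**Theorem A.1** (Guan–Li [6, Theorem 1.1])**.** *Let $(M,\omega)$ be a compact Kähler manifold of dimension $n\ge2$ with nonempty smooth boundary, and let $\Theta$ be a smooth positive volume form. Suppose that a smooth function $\underline\varphi$ satisfies $\omega+i\partial\bar\partial\underline\varphi>0$ and $(\omega+i\partial\bar\partial\underline\varphi)^n\ge\Theta$. Then there is a function $\varphi$, smooth up to the boundary, with*
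$$\omega+i\partial\bar\partial\varphi>0,\qquad(\omega+i\partial\bar\partial\varphi)^n=\Theta,\qquad\varphi=\underline\varphi\ \text{ on }\partial M .$$

In the next two statements, a *solution* is a smooth plurisubharmonic function $U$ on the unit ball $B_1\subset\mathbb C^n$ with $\det(U_{j\bar k})=1$.

**Theorem A.2** (Savin [15])**.** *Let $V$ be a solution with $\|V\|_{C^k(B_1)}\le\Lambda_k$ for all $k$. There are $\varepsilon>0$ and constants $C_k$, depending only on $n$ and the sequence $(\Lambda_k)$, such that every solution $U$ with $\sup|U-V|\le\varepsilon$ satisfies*
$$\|U-V\|_{C^k(B_{1/2})}\le C_k\sup_{B_1}|U-V| .$$

Savin's theorem gives an interior $C^{2,\alpha}$ bound for $U-V$. The stated form follows from Schauder estimates, since $U-V$ then solves a homogeneous linear elliptic equation with controlled coefficients. See also [3, §3].

**Theorem A.3** (complex Evans–Krylov estimate, see [18], with Schauder estimates)**.** *If a solution satisfies $|U|\le\Lambda$ and $\Lambda^{-1}I\le(U_{j\bar k})\le\Lambda I$, then $\|U\|_{C^k(B_{1/2})}\le C(n,k,\Lambda)$ for every $k$.*

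**Theorem A.4** (Chern–Lu inequality [13])**.** *Let $\omega$ be a Ricci-flat Kähler metric, and let $\omega'$ be a Kähler metric whose bisectional curvature is bounded above. Then*
$$\Delta_\omega\log\operatorname{tr}_\omega\omega'\ge-\Lambda\operatorname{tr}_\omega\omega',$$
*where $\Lambda\ge0$ depends only on the curvature bound.*

**Theorem A.5** (Cheng–Yau [2])**.** *Let $f$ be a positive harmonic function on a ball $B(p,\ell)$ in a complete Riemannian $n$-manifold with nonnegative Ricci curvature. Then $|df|(p)\le C(n)f(p)/\ell$.*
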